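\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,tikz}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\blg}{\mathcal{B}}
\newcommand{\df}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eL}{\varepsilon_{\leftarrow}}
\newcommand{\eR}{\varepsilon_{\rightarrow}}
\newcommand{\eU}{\varepsilon_{\uparrow}}
\newcommand{\eD}{\varepsilon_{\downarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Invariants of Legendrian Knots from a Sweep of the Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Etnyre, Ng, and Sabloff lifted Chekanov's differential graded algebra
  of a Legendrian knot to a $\zz$-graded algebra over $\zz[t,t^{-1}]$.
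  We give a short proof that the lifted differential squares to zero and
  that the stable tame isomorphism class of the algebra is a Legendrian
  isotopy invariant.  Sweeping a line across the knot diagram produces a
  system of matrix equations with exactly one solution.  Both statements
  follow by making substitutions in these equations.
\end{abstract}

\maketitle

\section{Introduction}

Chekanov \cite{chv} showed that the classical invariants do not classify
Legendrian knots in $\rr^3$.  His tool was a differential graded algebra
(\textbf{DGA}) over $\zz/2$ whose differential counts immersed polygons
in a diagram of the knot.  Etnyre, Ng, and Sabloff \cite{ens} gave each
polygon a sign and a power of a variable $t$.  They proved that the
result is a $\zz$-graded DGA over $\zz[t,t^{-1}]$, invariant up to stable
tame isomorphism.

Their proof follows Chekanov's.  For $\df^2=0$, one glues two polygons
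into a disk with a non-convex corner and cuts that disk apart in a second
way.  For invariance, one matches the polygons before and after each of
three Reidemeister moves.  Every configuration that arises needs its own
check of signs.  The invariance argument was streamlined by K\'alm\'an
\cite{kalman}, and the same plan is followed in later combinatorial
theories (see \cite{er, ng}, for example).  There is also an analytic
proof, which orients moduli spaces of holomorphic disks \cite{ees}.

The goal of this paper is to prove the theorem of \cite{ens} without
matching any polygon with another.  To each vertical line in the diagram
we attach a matrix $X$ that counts disks with one side on that line.  The
geometric step is to record how $X$ changes when the line passes a single
crossing or vertical tangency, and this is the only place where
orientation signs are checked.  The resulting equations have a unique
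solution, from which $\df$ can be read off.  Uniqueness then gives the
theorem:
\begin{itemize}
\item an infinitesimal symmetry of the equations gives $\df^2=0$;
\item an identity among three elementary matrices handles triple points;
\item setting a generator and its differential to zero handles
  self-tangencies.
\end{itemize}

The ingredients have appeared before in other roles.  Sivek \cite{sivek}
counted disks with one side on a vertical line, for simple fronts and
over $\zz/2$, and proved the analogue of \eqref{eqn:mc} below by
recutting disks.  Triangular matrices and equations like
\eqref{eqn:gauge} occur in Fuchs's splash construction \cite{fuchs, fr}
and in the cellular DGA of Rutherford and Sullivan \cite{rs}.  Two of our
three rules resemble the handleslide and cusp conditions in Pushkar's
Morse complex sequences (see \cite{henry, hr}).  Slicing a disk into
vertical segments is a one-dimensional version of Ekholm's flow trees
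\cite{ekholm}, and our treatment of triple points is close to K\'alm\'an's
path matrices \cite{kalman:braid}.  Lemma~\ref{lem:cancel} is essentially
Chekanov's.  What appears to be new is that such rules hold for an
arbitrary diagram with no added crossings, that they characterize the
differential, and that the theorem follows from this characterization.

Section~\ref{sec:basics} recalls the definitions and states the theorem.
We set up the matrix equations in Section~\ref{sec:matrix} and solve them
for one knot in Section~\ref{sec:ex}.  Sections~\ref{sec:d2} and
\ref{sec:invariance} deduce the theorem.  Apart from general position,
the argument is self-contained.  The comparison with holomorphic disks in
Part~II of \cite{ens} is a separate statement, which we neither use nor
reprove.

\section{Basic Notions}
\label{sec:basics}

Let $K$ be an oriented Legendrian knot in $(\rr^3,\ker(dz+x\,dy))$.  Its
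\textbf{diagram} is its projection to the $xy$ plane, an immersed curve
that we assume has only transverse double points.  We write $r(\gamma)$
for the number of counterclockwise turns made by the tangent to a path
$\gamma$ in the diagram, so that $r(K)$ is the rotation number of $K$.
The \textbf{height} $h(a)>0$ of a crossing $a$ is the difference between
the $z$ coordinates of its two strands.

We use the following standard consequence of general position (see
\cite[Section~2.1]{en}).  After a small perturbation, a Legendrian
isotopy changes the diagram by a planar isotopy except at finitely many
moments.  At each of these, either three pairwise transverse strands pass
through a point (a \textbf{triple point move}) or two strands pass through
a simple tangency (a \textbf{double point move}).

\subsection{The Algebra $\alg$ and the Differential $\df$}

The \textbf{capping path} $\gamma_a$ of a crossing $a$ follows the
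orientation of $K$ from the understrand of $a$ to the overstrand.  Let
$\alg$ be the free unital associative algebra over $\zz[t,t^{-1}]$ on the
crossings.  It is graded by
\[
  |t|=2r(K),\qquad |a|=-2r(\gamma_a)-\tfrac12,
\]
where $r(\gamma_a)$ is measured after a planar isotopy has made the
crossings orthogonal.

A quadrant at $a$ is \textbf{positive} if its counterclockwise boundary
arrives at $a$ on the understrand and leaves on the overstrand, and
\textbf{negative} otherwise.  Its \textbf{orientation sign} is $-1$ if
$|a|$ is even and the quadrant lies to the left of the oriented
understrand, and $+1$ otherwise.  (Using the other side amounts to
replacing $a$ by $-a$.)

\begin{definition}
  A \textbf{polygon} at $a$ is an orientation-preserving immersion $f$ of
  a disk with corners into the plane, up to reparametrization, whose
  sides run along strands of the diagram.  One corner covers a single
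  positive quadrant at $a$.  The other corners, in counterclockwise
  order, cover single negative quadrants at crossings $b_1,\dots,b_k$,
  where $k\ge0$.
\end{definition}

Let $\varepsilon(f)$ be the product of the orientation signs of all the
corners.  Let $n(f)\in H_1(K)=\zz$ be the class of the cycle formed by the
sides of $f$ and the paths $\gamma_a,-\gamma_{b_1},\dots,-\gamma_{b_k}$.
Set
\begin{equation}\label{eqn:d}
  \df a=\sum_f \varepsilon(f)\,t^{-n(f)}\,b_1\cdots b_k,
\end{equation}
and extend $\df$ linearly over $\zz[t,t^{-1}]$ by the rule
$\df(ww')=(\df w)w'+(-1)^{|w|}w\,\df w'$.

By Stokes' theorem, a polygon has area $h(a)-\sum h(b_l)$.  Hence $\df a$
involves only crossings of smaller height than $a$.  The sum
\eqref{eqn:d} is also finite: the preimage of the diagram cuts a polygon
into copies of the bounded complementary regions, the area bounds the
number of copies, and these can be assembled in only finitely many ways.

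\subsection{Algebraic Definitions}

An \textbf{elementary automorphism} of a graded free algebra is a graded
automorphism that sends one generator $x$ to $\pm x+w$, where $w$ does not
involve $x$, and fixes the others.  A \textbf{tame isomorphism} of DGAs is
a chain map composed of elementary automorphisms and a renaming of
generators.  A \textbf{stabilization} adjoins free generators $e_1,e_2$
with $|e_1|=|e_2|+1$, $\df e_1=e_2$, and $\df e_2=0$.  Two DGAs are
\textbf{stable tame isomorphic} if they become tamely isomorphic after
finitely many stabilizations of each.

\begin{theorem}[{\cite[Theorems 3.7 and 3.10]{ens}}]\label{thm:main}
  The map $\df$ has degree $-1$ and satisfies $\df^2=0$.  Legendrian
  isotopic oriented knots have stable tame isomorphic DGAs $(\alg,\df)$.
\end{theorem}

We will recognize stabilizations by the following lemma (compare
\cite[Section~8.4]{chv} and \cite[Theorem~2.1]{rs}).

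\begin{lemma}\label{lem:cancel}
  Suppose that a DGA is freely generated by $e_1,e_2,x_1,\dots,x_n$, that
  $\df e_1=e_2$, and that each $\df x_k$ involves only
  $e_1,e_2,x_1,\dots,x_{k-1}$.  Then it is tamely isomorphic to a
  stabilization of its quotient by the ideal $(e_1,e_2)$.
\end{lemma}

\begin{proof}
  Suppose inductively that $\df x_1,\dots,\df x_{k-1}$ do not involve
  $e_1$ or $e_2$.  Let $I$ be the span of those words in
  $e_1,e_2,x_1,\dots,x_{k-1}$ that contain $e_1$ or $e_2$.  The complex
  $I$ is acyclic, with contracting homotopy
  \[
    y\,e_2\,w\mapsto(-1)^{|y|}y\,e_1\,w,\qquad y\,e_1\,w\mapsto0,
  \]
  where $y$ is a word in the $x_l$ alone.  The component of $\df x_k$ in
  $I$ is a cycle, so it equals $\df q$ for some $q\in I$ of degree
  $|x_k|$.  Replacing $x_k$ by $x_k-q$ removes this component, and changes
  neither the hypotheses nor the quotient.
\end{proof}

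\section{A Matrix Description of the Differential}
\label{sec:matrix}

\subsection{Walls and Sheets}

Let $(s,p)$ be any coordinates on the plane with
$ds\wedge dp=dx\wedge dy$.  The form $x\,dy+p\,ds$ is exact.  Adding a
primitive of it to $z$ leaves every $h(a)$ unchanged and arranges that
\[
  dz=p\,ds\quad\text{along }K.
\]
The words left and right will refer to $s$, and above and below to $p$.

A \textbf{fold} is a point of the diagram with vertical tangent, and a
\textbf{wall} is a vertical line through a crossing or a fold; see
Figure~\ref{fig:ex}.  We choose the coordinates generically, so that folds
are nondegenerate, each wall contains just one crossing or fold, and
distinct points of $K$ over a wall have distinct $z$ coordinates.

The walls cut the plane into open \textbf{slabs}.  Over a slab, $K$
consists of \textbf{sheets} $i$, given by functions $z_i(s)$ with
derivatives $p_i(s)$.  As the $p_i$ are distinct, each difference
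$z_i-z_j$ is strictly monotone.  Write $i\succ j$ if $z_i>z_j$ throughout
the slab.  We identify sheets on the two sides of a wall by following $K$.
At each wall two sheets $u\succ v$ meet in the diagram, in one of three
ways:
\begin{itemize}
\item At a \textbf{peak}, they cross and $z_u-z_v$ has a local maximum.
  Here $u$ runs from upper left to lower right, and the left and right
  quadrants are positive.
\item At a \textbf{valley}, they cross and $z_u-z_v$ has a local minimum.
  Here $u$ runs from lower left to upper right, and the top and bottom
  quadrants are positive.
\item At a fold, they end.  The other sheets then fall into two sets: $U$
  consists of those that $u$ separates from $v$ in the slab, and $V$ of
  those that $v$ separates from $u$.
\end{itemize}

Let $*$ be the leftmost point of the diagram, which is a fold with
$U=V=\emptyset$.  Let $\vartheta$ be a continuous choice, on
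$K\setminus\{*\}$, of the angle from the $s$ axis to the oriented tangent.
For a sheet $i$, let $\mu_i$ be the integer nearest to $\vartheta/\pi$ and
put $\sigma_i=(-1)^{\mu_i}$.  In each slab, let $S$ be the diagonal matrix
with entries $\sigma_i$.

For a crossing $a$, put $\hat a=t^ma$, where $m$ is the number of times
$\gamma_a$ passes $*$.  Since
$r(\gamma_a)=(\vartheta_u-\vartheta_v)/2\pi+m\,r(K)$, making the slopes at
$a$ equal to $\pm1$ gives the degrees in the following table.  The degrees
in turn give the relations among the orientation signs of the four
quadrants.  The last column defines the \textbf{label} $\alpha$ of $a$.
\begin{equation}\label{eqn:table}
  \begin{array}{l|l|l|l}
    & |\hat a| & \text{orientation signs} & \alpha\\ \hline
    \text{peak} & \mu_v-\mu_u
      & \eD=\eR,\ \ \eL=\eU=-\sigma_u\sigma_v\eR & \eR\,\hat a\\
    \text{valley} & \mu_v-\mu_u-1
      & \eU=\eR,\ \ \eL=\eD=\sigma_u\sigma_v\eR & \sigma_v\eR\,\hat a
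  \end{array}
\end{equation}

For a fold, put $\tau=\sigma t^{-n}$.  Here $\sigma$ is the sign of
whichever of $u,v$ lies below the other, and $n\in\{0,\pm1\}$ is the signed
number of times the short path from $u$ to $v$ passes $*$.  This path turns
counterclockwise, so $\mu_v=\mu_u+1-2n\,r(K)$.  Hence
\begin{equation}\label{eqn:tau}
  \sigma_u=-\sigma_v,\qquad |\tau|=\mu_v-\mu_u-1.
\end{equation}

\subsection{From the Diagram to the Matrices $X$}

Consider a path in the diagram that turns around negative quadrants at
$b_1,\dots,b_k$, with orientation signs
$\varepsilon_1,\dots,\varepsilon_k$, and passes $*$ a signed total of $n$
times.  Its \textbf{weight} is
$t^{-n}(\varepsilon_1\hat b_1)\cdots(\varepsilon_k\hat b_k)$.  Weights
multiply under concatenation.  If we compute $n(f)$ by counting passages
through $*$, then \eqref{eqn:d} says that a polygon contributes to
$\df\hat a$ the weight of its boundary times the orientation sign of its
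positive corner.

\begin{definition}
  Let $i\ne j$ be sheets over a slab.  A \textbf{half-disk from $i$ to
  $j$} is defined like a polygon, with the positive corner replaced by an
  extra side, the \textbf{base}.  In the boundary orientation, the base
  runs vertically in the slab from $j$ to $i$, and it has a convex corner
  at each end.  The weight of a half-disk is the weight of the rest of its
  boundary, which is a path from $i$ to $j$.
\end{definition}

A half-disk heads left from its base if $i$ is above $j$, and right
otherwise.  We identify half-disks that differ by sliding the base within
the slab.  The area is $z_i-z_j-\sum h(b_l)$, evaluated at any position of
the base.  So, as before, there are finitely many half-disks from $i$ to
$j$, and there are none unless $i\succ j$.  Let $W_{ij}$ be the sum of
their weights.  Define a matrix $X$ for each slab by $X_{ii}=0$ and
\[
  X_{ij}=\begin{cases}
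    \sigma_jW_{ij} & \text{if $i$ is above $j$,}\\
    \sigma_iW_{ij} & \text{if $i$ is below $j$.}
  \end{cases}
\]

We now write down the equations that these matrices satisfy.  Let $E_{ij}$
denote a matrix unit.  Maps are applied to matrices entry by entry.

\begin{definition}
  Let $\phi:\alg\to\blg$ be a homomorphism of unital
  $\zz[t,t^{-1}]$-algebras.  A \textbf{$\phi$-solution} for $K$ assigns to
  each slab a matrix $Y$ over $\blg$, indexed by the sheets and with
  $Y_{ij}=0$ unless $i\succ j$, subject to the following rules.  At a
  crossing, $Y^-$ and $Y^+$ denote the matrices to its left and right.
  \begin{description}
  \item[Peak] With $g=1+\alpha E_{uv}$, we have
    \[
      Y^+\phi(g)-\phi(g)Y^-=\sigma_u\,\delta\,E_{uv}
    \]
    for some $\delta\in\blg$.
  \item[Valley] The matrices $Y^-$ and $Y^+$ are equal to a single matrix
    $Y$, and $Y_{uv}=\phi(\alpha)$.  In this case we put
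    $\delta=\sigma_u(Y^2)_{uv}$.
  \item[Fold] Let $Y$ be the matrix on the side that contains $u$ and $v$,
    and $Y'$ the matrix on the other side.  Then $Y_{uv}=\tau$, and
    \begin{gather*}
      Y_{iv}=(Y^2)_{iv}=0\quad(i\in U),\qquad
      Y_{uj}=(Y^2)_{uj}=0\quad(j\in V),\\
      Y'_{kl}=Y_{kl}-Y_{kv}\,\tau^{-1}\,Y_{ul}\quad(k,l\in U\cup V).
    \end{gather*}
  \end{description}
  We call $\delta$ the \textbf{value} of the solution at the crossing.
\end{definition}

\begin{proposition}[Existence]\label{prop:exist}
  The matrices $X$ form a solution for $\phi=\mathrm{id}$, and its value
  at a crossing with label $\alpha$ is $\df\alpha$.
\end{proposition}

\begin{proof}
  Take a thin vertical strip around a wall, and a half-disk whose base
  lies on one edge of the strip and which heads into the strip.  Let $D$
  be the component of the preimage of the strip that contains the base.
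  Since the domain is a disk, every other vertical side of $D$ cuts off a
  half-disk heading away from the strip.  Conversely, arbitrary half-disks
  can be attached along these sides, and weights multiply.  It therefore
  suffices to list the possibilities for $D$.

  Slide the base to the wall.  The resulting vertical segment is embedded,
  so it meets the crossing or fold at most once.  Unless the boundary of
  the half-disk has a corner or a vertical tangent there, $D$ is a plain
  band between two sheets.

  \emph{Peak.}  The negative quadrants are the top and bottom ones.  So
  $D$ is a band, possibly with one corner at which its boundary turns from
  $u$ to $v$.  For a sheet $k$ below the crossing and a sheet $l$ above it,
  we get
  \begin{align*}
    W^+_{uk}&=W^-_{uk}+\eD\hat a\,W_{vk}, &
    W^-_{ul}&=W^+_{ul}+\eU\hat a\,W_{vl},\\
    W^-_{kv}&=W^+_{kv}+W_{ku}\,\eD\hat a, &
    W^+_{lv}&=W^-_{lv}+W_{lu}\,\eU\hat a.
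  \end{align*}
  All other entries except $W_{uv}$ agree on the two sides.  By
  \eqref{eqn:table}, the two rows of this display say that
  \[
    X^+_{uj}-X^-_{uj}=\alpha X_{vj},\qquad
    X^+_{jv}-X^-_{jv}=-X_{ju}\alpha\qquad(j\ne u,v).
  \]
  This is the peak rule, with $\delta=\sigma_u(X^+_{uv}-X^-_{uv})$.
  Cutting a small triangle off the positive corner identifies the polygons
  at $a$ with the half-disks from $u$ to $v$ in the two adjacent slabs.
  Hence $\df\hat a=\eL W^-_{uv}+\eR W^+_{uv}=\eR\delta$, and so
  $\df\alpha=\delta$.

  \emph{Valley.}  The negative quadrants are the left and right ones.  So
  $D$ is a plain band, except that from $u$ to $v$ it is a triangle with
  vertex $a$.  By \eqref{eqn:table}, both $X^+_{uv}=\sigma_v\eR\hat a$ and
  $X^-_{uv}=\sigma_u\eL\hat a$ equal $\alpha$, which gives the rule.  Now
  cut a polygon at $a$ along the vertical segment that starts at its
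  positive corner and ends on its boundary, on some sheet $j$.  This
  identifies the polygons at $a$ with pairs of half-disks, one from $u$ to
  $j$ and one from $j$ to $v$.  Summing over sheets $l$ above and $k$ below
  the crossing, we get
  \[
    \df\hat a=\eU\sum_lW_{ul}W_{lv}+\eD\sum_kW_{uk}W_{kv}
    =\sigma_u\sigma_v\eR\,(X^2)_{uv},
  \]
  and so $\df\alpha=\delta$.

  \emph{Fold.}  If we keep the signs $\sigma_i$, a half-turn of the plane
  replaces $X$ by $SXS$ and $\tau$ by $-\tau$, which preserves the rule.
  So we may assume that the fold opens to the right.  Then the order from
  top to bottom is $U,u,v,V$.  Let $i\in U$ and $j\in V$.

  If the boundary of $D$ passes through the fold and $D$ lies on the inner
  side, then $D$ is the cap between $u$ and $v$.  Thus $X_{uv}=\tau$ and
  $X_{iv}=X_{uj}=0$.  If $D$ lies on the outer side, then it is the band
  between some $i$ and some $j$ with the cap removed.  This piece has three
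  vertical sides, any of which may be the base.  Therefore
  \begin{gather*}
    W_{iu}=\sum_{j\in V}W'_{ij}W_{jv},\qquad
    W_{vj}=\sum_{i\in U}W_{ui}W'_{ij},\\
    W'_{ji}=W_{ji}+W_{jv}W_{ui},
  \end{gather*}
  and all other entries of $W'$, including $W'_{ij}$, agree with those of
  $W$.  These equations are vacuous at $*$, and at any other fold
  $\tau=\sigma_v=-\sigma_u$.  In terms of $X$ they read $(X^2)_{iv}=0$,
  $(X^2)_{uj}=0$, and $X'_{ji}=X_{ji}-X_{jv}\tau^{-1}X_{ui}$.
\end{proof}

In particular, at a peak we have
\begin{equation}\label{eqn:gauge}
  X^+g-gX^-=S\,\df g.
\end{equation}

\begin{proposition}[Uniqueness]\label{prop:unique}
  The only $\phi$-solution is $\phi(X)$.  Consequently, the value of any
  $\phi$-solution at a crossing with label $\alpha$ is $\phi(\df\alpha)$.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:exist}, $\phi(X)$ is a $\phi$-solution with
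  these values.  For $i\succ j$, define the \textbf{gap} of the entry
  $Y_{ij}$ to be the infimum $d$ of $z_i-z_j$ over the slab.  There are
  finitely many entries, so it suffices to show that the rules express
  $Y_{ij}$ in terms of the elements $\phi(\alpha)$, the constants $\tau$,
  and entries of smaller gap.

  Use the rule at the wall where the infimum is attained.  If
  $(i,j)=(u,v)$, the wall is not a peak, and $Y_{ij}$ is $\phi(\alpha)$ or
  $\tau$.  Suppose next that $(i,j)\ne(u,v)$ and that both sheets continue
  through the wall.  Then the rule writes $Y_{ij}$ as the $(i,j)$ entry on
  the far side plus at most one product.  The far entry is zero or has
  smaller gap, because $z_i-z_j$ goes on decreasing past the wall.
  Finally, suppose that exactly one of $i,j$ ends at a fold.  Since
  $z_i-z_j$ decreases towards the wall, we have $i\in U$ or $j\in V$, and
  the fold rule gives $Y_{iv}=Y_{uj}=0$ and
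  \[
    Y_{iu}\,\tau=-\sum_{k\ne u,v}Y_{ik}Y_{kv},\qquad
    \tau\,Y_{vj}=-\sum_{k\ne u,v}Y_{uk}Y_{kj}.
  \]

  Apart from powers of $\tau$, each product that we have used has two
  factors, and each factor belongs to a pair of sheets.  If the product is
  nonzero, the two $z$ differences at the wall are positive and add up to
  $d$.  Hence every entry that occurs in it has gap less than $d$.
\end{proof}

\section{An Example}
\label{sec:ex}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=1.35]
    \foreach \x in {0,1.5,3.4,4,4.6,6.5}
      \draw[dashed,gray] (\x,-1.5)--(\x,1.6);
    \draw[thick] (0,0) to[out=-90,in=-135] (1.5,0)
      to[out=45,in=135] (4,0.9) to[out=-45,in=90] (4.6,0.1);
    \fill[white] (1.5,0) circle (0.1);
    \fill[white] (4,0.9) circle (0.1);
    \draw[thick] (4.6,0.1) to[out=-90,in=-90] (3.4,0.1)
      to[out=90,in=-135] (4,0.9) to[out=45,in=90] (6.5,0)
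      to[out=-90,in=-45] (1.5,0) to[out=135,in=90] (0,0);
    \node at (-0.18,0) {$*$};
    \node at (1.85,0) {$a$};
    \node at (4.33,0.88) {$b$};
    \node at (2.4,1.1) {$1$};
    \node at (5.8,1.3) {$2$};
    \node at (3.75,-0.42) {$3$};
    \node at (2.5,-1.0) {$4$};
  \end{tikzpicture}
  \caption{An unknot with a peak $a$, a valley $b$, and four folds.  The
    walls are dashed and the sheets are numbered.}
  \label{fig:ex}
\end{figure}

Orient the knot in Figure~\ref{fig:ex} so that sheets $1$ and $2$ run to
the right.  Then $\sigma_1=\sigma_2=1$ and $\sigma_3=\sigma_4=-1$, and the
labels are $a$ and $b$.  The folds give, from left to right,
$X_{41}=t^{-1}$, $X_{23}=-1$, $X_{31}=-1$, and $X_{42}=-1$.  The valley
gives $X_{21}=b$.  At the third fold, $X_{41}=0$ and
$X_{43}X_{31}+X_{42}X_{21}=0$, so $X_{43}=-b$.  To the left of the second
fold we then have $X'_{41}=-b^2$.  Thus
\[
  \df a=\sigma_4(-b^2-t^{-1})=t^{-1}+b^2,\qquad
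  \df b=\sigma_2X_{23}X_{31}=1,
\]
in agreement with \cite[Section~4.1]{ens}.

\section{Proof that $\df^2=0$}
\label{sec:d2}

By \eqref{eqn:table} and \eqref{eqn:tau}, every rule is homogeneous when
the $(i,j)$ entries are given degree $\mu_j-\mu_i-1$.  The recursion in the
proof of Proposition~\ref{prop:unique} therefore shows that $X_{ij}$ is
homogeneous of this degree.  So each value $\df\alpha$ has degree
$|\alpha|-1$, and $\df$ has degree $-1$.

Let $\blg=\alg\oplus\eta\alg$, where $\eta^2=0$ and
$w\eta=(-1)^{|w|}\eta w$.  The Leibniz rule says that
\[
  \phi(w)=w+\eta\,\df w
\]
defines a homomorphism $\alg\to\blg$.  Put $\theta=\eta S$.  By the degrees
of their entries, $X$ anticommutes with $\theta$ and each $g$ commutes with
$\theta$.  In every slab, set
\[
  Y=X+\theta X^2,\qquad\text{so that}\quad Y^2=X^2.
\]
We claim that $Y$ is a $\phi$-solution with the same values as $X$.  Since
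$\succ$ is transitive, $Y_{ij}=0$ unless $i\succ j$.

At a valley, $Y_{uv}=\alpha+\eta\,\sigma_u(X^2)_{uv}=\phi(\alpha)$, and the
value is unchanged because $Y^2=X^2$.

At a peak, let $C=X^+g-gX^-$.  Then $\phi(g)=g+\theta C$ by
\eqref{eqn:gauge}, and
\[
  Y^+\phi(g)-\phi(g)Y^-
  =C+\theta\bigl((X^+)^2g-X^+C-CX^--g(X^-)^2\bigr)=C.
\]

At a fold, every term of $(X^2)_{uv}=\sum_kX_{uk}X_{kv}$ vanishes, so
$Y_{uv}=\tau$.  The conditions for $i\in U$ and $j\in V$ are immediate.
For the last condition, let $e=\tau^{-1}E_{vu}$, so that $X'$ is the
$U\cup V$ block of $Z=X-XeX$.  Row $u$ and column $v$ of $Z$ vanish, so
$(X')^2$ is the same block of $Z^2$.  Now $eX^2e=0$, and $e$ anticommutes
with $\theta$ by \eqref{eqn:tau}.  Hence
\[
  Y-YeY=Z+\theta\,(X^2-X^2eX-XeX^2)=Z+\theta Z^2,
\]
whose $U\cup V$ block is $Y'$.  This proves the claim.

Proposition~\ref{prop:unique} now gives $\phi(X)=Y$, that is,
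\begin{equation}\label{eqn:mc}
  \df X=SX^2.
\end{equation}
Comparing values gives $\phi(\df\alpha)=\df\alpha$, that is,
$\df^2\alpha=0$.  The labels generate $\alg$ and $\df^2$ is a derivation,
so $\df^2=0$.  \qed

\section{Invariance of $\alg$}
\label{sec:invariance}

A planar isotopy of the diagram does not change $(\alg,\df)$.  So let $K$
and $K'$ lie on the two sides of a single move, close to the knot $K_0$
whose diagram has the triple point or tangency.  Write $(\alg',\df')$ for
the DGA of $K'$.  Choose the coordinates $(s,p)$ generically for $K_0$,
counting the singular point as one crossing.

The walls of $K$ and $K'$ correspond, except for those through the
crossings that take part in the move, which bound thin slabs.
Corresponding walls have the same labels, the same constants $\tau$, and
the same sets $U$ and $V$.  Since $z_i-z_j$ is monotone, the relation
$\succ$ in a slab is determined by the order of the $z$ coordinates over its
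two walls, and this order is stable under perturbation.  Hence $\succ$
agrees in corresponding slabs, and in the thin slabs it is the total order
by $z$ over the singular wall of $K_0$.

For each move, we turn the matrices $X$ of $K$ into a solution for $K'$ and
apply Proposition~\ref{prop:unique}.

\subsection{The Triple Point Move}

Number the three strands so that $z_1>z_2>z_3$.  Rotate the coordinates, in
the choice made above, so that the slope of strand $2$ in the diagram lies
between the slopes of strands $1$ and $3$.  Then the three crossings
$a_{12},a_{13},a_{23}$ are all valleys or all peaks.  (These are Moves II
and I of \cite{ens}, respectively.)  The wall of $a_{13}$ lies between the
other two, and the move reverses their order.  We may assume that the order
from left to right is $a_{12},a_{13},a_{23}$ in $K$.  Identify $\alg'$ with
$\alg$ as graded algebras.

If the crossings are valleys, then $X$ is the same in all four slabs
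adjacent to their walls, and the order of the walls plays no role in the
rules.  So $X$ is also a solution for $K'$, with the same values.  Thus
$\df'=\df$.

Suppose that the crossings are peaks, and let $g_{ij}=1+\alpha_{ij}E_{ij}$.
Let $\phi$ fix every generator except $a_{13}$, and set
\[
  \phi(\alpha_{13})=\alpha_{13}-\alpha_{12}\alpha_{23}.
\]
By \eqref{eqn:table}, this is a graded map of the form
$a_{13}\mapsto a_{13}\pm t^ka_{12}a_{23}$, hence an elementary
automorphism.  It satisfies
\begin{equation}\label{eqn:braid}
  \phi(g_{12})\,\phi(g_{13})\,\phi(g_{23})=g_{23}\,g_{13}\,g_{12}.
\end{equation}

Consider the group of matrices $g$ that are unitriangular for the order in
the thin slabs and whose $(i,j)$ entry has degree $\mu_j-\mu_i$.  For two
such matrices, the Leibniz rule gives
$S\,\df(g'g)=(S\,\df g')g+g'(S\,\df g)$.  Therefore the group acts on
strictly triangular matrices by
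\[
  g\cdot Y=(gY+S\,\df g)\,g^{-1}.
\]
Let $X^-$ and $X^+$ be the matrices of $K$ to the left and right of all
three walls.  By \eqref{eqn:gauge}, $X^+=(g_{23}g_{13}g_{12})\cdot X^-$.

For $K'$, keep the matrices of $K$ outside the thin slabs.  Starting from
$X^-$, cross the three walls of $K'$ by acting with $\phi(g_{23})$,
$\phi(g_{13})$, and $\phi(g_{12})$ in turn.  By \eqref{eqn:braid}, we
arrive at $X^+$.  We have thus built a $\phi$-solution for $K'$.  Its value
at every crossing is $\df\phi(\alpha)$: this holds at the three peaks by
the definition of the action, and at the other crossings because nothing
has changed.  Proposition~\ref{prop:unique} gives $\phi\,\df'=\df\,\phi$,
so $\phi$ is a tame isomorphism.

\subsection{The Double Point Move}

Let $K$ be the knot with the two extra crossings.  These are a peak $a$ and
a valley $b$ between the same sheets $u\succ v$.  After a half-turn of the
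coordinates, we may assume that $a$ is on the left.  Their labels are
$\alpha=\pm t^ma$ and $\beta=\pm t^mb$, with the same $m$.  Let $X^-$ be the
matrix to the left of $a$, and let $X^+$ be the matrix on both sides of
$b$.  By Proposition~\ref{prop:exist},
\[
  \df\alpha=\sigma_u(\beta-X^-_{uv}).
\]

For $K_0$, the difference $z_u-z_v$ increases strictly across the slab to
the left of the tangency.  Since $K$ is close to $K_0$, the gap of
$X^-_{uv}$ is therefore less than $h(b)$, unless this entry is zero.  By the
area formula for half-disks, $X^-_{uv}$ involves only crossings of height
less than $h(b)$, and $h(b)<h(a)$.  So replacing the generators $a,b$ by
$e_1=a$ and $e_2=\df a$ is an elementary change.

List the other crossings $x_1,\dots,x_n$ in order of nondecreasing height.
If $\df x_k$ involves $b$, then $h(b)<h(x_k)$, so every crossing in
$X^-_{uv}$ precedes $x_k$.  Hence Lemma~\ref{lem:cancel} applies, and
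$\alg$ is tamely isomorphic to a stabilization of the DGA
$\blg=\alg/(a,\df a)$, which is free on $x_1,\dots,x_n$.

Let $\phi:\alg'\to\blg$ be the isomorphism of graded algebras that sends
each $x_k$ to $x_k$.  Over $\blg$, equation \eqref{eqn:gauge} at $a$ becomes
$X^+=X^-$.  Assign this common matrix to the slab of $K'$ in which the move
takes place, and the images of the matrices $X$ to the other slabs.  The
$(i,j)$ entry of the common matrix vanishes unless $i\succ j$ both to the
left of $a$ and to the right of $b$, in which case $i\succ j$ in the slab of
$K'$.  So this is a $\phi$-solution for $K'$, and its values are the images
in $\blg$ of the values for $K$.  Proposition~\ref{prop:unique} gives
$\phi\,\df'=\df\,\phi$.  Thus $\alg$ is tamely isomorphic to a
stabilization of $\alg'$, and Theorem~\ref{thm:main} is proved.  \qed

\end{document}
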